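\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mdframed,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\Finv}{F_L^{(-1)}}
\newcommand{\dL}{d_L^{(t)}}

\title[Fluctuations of weighted distances in PA models]{Fluctuations of weighted distances in scale-free preferential attachment models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider first passage percolation on affine preferential attachment graphs with infinite-variance degrees. Jorritsma and Komj\'athy found the main term of the typical weighted distance, and proved that the fluctuations around it are tight under a condition on the weights that they expected to be technical. We determine the distance up to a tight error for \emph{every} weight distribution. The centring contains a second term, the entropy of the gaps between small quantiles of the weights. This term can diverge, and the fluctuations around the main term are tight exactly when it does not. For every conservative distribution whose support starts at zero, we prove that the centred distance converges in distribution to the sum of two i.i.d.\ non-degenerate random variables. We also prove the conjecture that the hopcount has tight fluctuations whenever the weights are bounded away from zero.
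\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
How long does a message take to travel between two members of a large network, and how accurately can this time be predicted? In first passage percolation, the edges of a graph carry i.i.d.\ copies of a non-negative random variable $L$. The travel time, or \emph{weighted distance}, is the least total weight of a connecting path. The number of edges on an optimal path is the \emph{hopcount}.

We study these quantities in preferential attachment graphs $\PA_t$ on $t$ vertices with power-law exponent $\tau\in(2,3)$. Here the graph distance between two uniformly chosen vertices $u,v$ of the giant component is asymptotic to $4\log\log t/|\log(\tau-2)|$, see \cite{DHH,DMM}. For $\tau>3$ it is logarithmic, see \cite{HZ}.

Weighted distances in these graphs were first analysed by Jorritsma and Komj\'athy \cite{JK}. Let $F_L$ be the distribution function of $L$, let $\Finv(y):=\inf\{x:F_L(x)\ge y\}$, and let $a:=\inf\{x:F_L(x)>0\}$. Put
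\begin{equation}\label{eq:q}
r:=(\tau-2)^{-1/2},\qquad K_t:=\lfloor\log_r\log t\rfloor,\qquad q_k:=\Finv\big(\e^{-r^k}\big),\qquad Q(k):=\sum_{j=1}^kq_j.
\end{equation}
Note that $q_k\downarrow a$. The weights are \emph{explosive} if $Q(\infty)<\infty$, and \emph{conservative} otherwise. It is shown in \cite{JK} that the weighted distance $\dL(u,v)$ converges in distribution in the explosive case, and is asymptotic to $2Q(K_t)$ in the conservative case. For affine attachment rules, $\dL(u,v)-2Q(K_t)$ is moreover shown to be tight if
\begin{equation}\label{eq:old}
\sum_{k\ge1}\frac{q_k-a}{k}<\infty.
\end{equation}
(The conditions in \cite{JK} are written with $\e$ in place of $r$. Comparison with an integral shows that this makes no difference.) The same authors later followed the distance as the graph grows \cite{JK2}, again with tightness under \eqref{eq:old}. To our knowledge these are the sharpest results available.

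They leave three questions. Can \eqref{eq:old} be removed, as expected in \cite{JK}? Do the fluctuations have a limit law in the conservative case? Does the hopcount have tight fluctuations whenever $a>0$, as conjectured in \cite[Section 2.3]{JK}?

\subsection{Our contribution}
The answers are no, yes if $a=0$, and yes. All three rest on the following characteristic of the weights.

\begin{definition}[Entropy characteristic]\label{def:H}
Let $\Delta_j:=q_j-q_{j+1}$. With the convention $0\cdot\infty=0$, we set
\[
H(k):=\sum_{j=1}^k\Delta_j\log_r^+\frac1{\Delta_j},\qquad \Psi(k):=Q(k)+H(k).
\]
\end{definition}

\begin{mdframed}
\begin{theorem}[Meta theorem]
Consider affine preferential attachment with $\tau\in(2,3)$, and condition on $u$ and $v$ being connected. For every weight distribution,
\[
\dL(u,v)-2Q(K_t)-2H(K_t)
\]
is tight. In particular, $\dL(u,v)-2Q(K_t)$ is tight if and only if $H(\infty)<\infty$. If the weights are conservative and $a=0$, then the displayed quantity converges in distribution to the sum of two i.i.d.\ finite, non-degenerate random variables.
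\end{theorem}
\end{mdframed}
\medskip

The entropy arises as follows. About $\exp(r^k)$ edges lie $k$ steps away from $u$, so the lightest of them weighs about $q_k$. This gives $Q$. However, a path that insists on a very light edge has few options left, and so reaches high degrees more slowly. We show that if the $i$-th edge of a path is at the quantile $\exp(-r^{i-s_i})$, then $\sum_ir^{-s_i}$ is bounded, uniformly over all paths from $u$. This is Kraft's inequality from coding theory. Minimising the weight under this constraint amounts to minimising the mean length of a prefix code, and the optimum is an entropy.

\subsection*{Organisation}
Section \ref{sec:models} contains the models and the precise results. Sections \ref{sec:upper} and \ref{sec:lower} give matching upper and lower bounds. Section \ref{sec:hop} treats the hopcount, and Section \ref{sec:limit} the local limit and the limit law.

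\subsubsection*{Notation}
We write $[n]=\{1,\dots,n\}$, $x^+=\max\{x,0\}$ and $\log^+x=(\log x)^+$. The letter $C$ denotes constants that depend only on the model parameters and on $F_L$; its value may change between occurrences. Numbered statements of \cite{JK} refer to its July 2019 arXiv version, where $K_t$ and $Q(K_t)$ are called $K_t^*$ and $Q_t$.

\section{Models and main results}\label{sec:models}

\subsection{Models}
We use the two models for which tightness is studied in \cite{JK,JK2}. Both start from vertex $1$ without edges, and vertex $s$ arrives at time $s$. Edges point from the younger to the older endpoint, but paths ignore directions. We write $D_t^{\leftarrow}(x)$, $D^{\rightarrow}(x)$ and $D_t(x)$ for the indegree, outdegree and total degree of $x$ in $\PA_t$.

\begin{definition}[Fixed outdegree, FPA]
Let $m\ge2$ and $\delta\in(-m,0)$. Vertex $s\ge2$ creates $m$ edges, one at a time. The $j$-th of them ends in a given vertex $x<s$ of current indegree $d$ with probability
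\[
\frac{d+m+\delta}{(s-2)(2m+\delta)+j-1+m+\delta}.
\]
Here $\tau=3+\delta/m$.
\end{definition}

\begin{definition}[Variable outdegree, VPA]
Let $\gamma\in(1/2,1)$ and $f_0\in(0,1]$. Given $\PA_{s-1}$, vertex $s$ is joined to each $x<s$ independently, with probability $(\gamma D_{s-1}^{\leftarrow}(x)+f_0)/s$. Here $\tau=1+1/\gamma$.
\end{definition}

In both models we write $\gamma=1/(\tau-1)$ and $\rho:=r^2=\gamma/(1-\gamma)$. The \emph{strength} of $x$ is $Z_t(x):=D_t^{\leftarrow}(x)+\theta$, where $\theta:=m+\delta$ for FPA and $\theta:=f_0/\gamma$ for VPA. The strength of a set is the sum of the strengths of its vertices.

A \emph{trial} is the creation of one edge in FPA, and the arrival of one vertex in VPA. We set $m:=1$ for VPA, so that there are always $m$ trials at time $s$. In such a trial, each $x<s$ receives an edge with conditional probability $\mu$ times its current strength, where $\mu$ is deterministic and
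\begin{equation}\label{eq:mu}
\frac{\gamma}{ms}\le\mu\le\frac{\gamma}{ms}+\frac C{s^2}.
\end{equation}

The edge weights are $L_e=\Finv(\e^{-R_e})$, where the $R_e$ are i.i.d.\ standard exponential variables, independent of the graph. We call $R_e$ the \emph{rarity} of $e$. Paths are self-avoiding, and parallel edges give different paths. We write $d_G^{(t)}$, $\dL$ and $d_H^{(t)}$ for the graph distance, the weighted distance, and the least number of edges on a path of minimal weight. The vertices $u,v$ are uniform in $[t]$, independent of each other and of the weighted graph. The event that they lie in the same component is $\{u\sim v\}$.

Let $\beta_k^{(t)}(x)$ be the least weight of a path in $\PA_t$ that starts at $x$ and has exactly $k$ edges, with $\min\varnothing=\infty$. Its centred version is
\[
X_k^{(t)}(x):=\beta_k^{(t)}(x)-\Psi(k).
\]

We use two known facts. The first is the condition $\PA(\gamma)$ of Dereich, M\"onch and M\"orters \cite{DMM}; see \cite[Proposition 4.4]{JK}. The appendix contains a short proof.

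\begin{proposition}[Path bound]\label{prop:path}
There is $\nu\ge1$ such that, for all distinct $x_0,\dots,x_n\in[t]$, the expected number of paths in $\PA_t$ with this vertex sequence is at most $\prod_{i=1}^np(x_{i-1},x_i)$, where
\[
p(x,y):=\nu\,(x\wedge y)^{-\gamma}(x\vee y)^{\gamma-1}.
\]
In particular $\E D_t(x)\le C(t/x)^\gamma$, and the expected number of edges is at most $Ct$.
\end{proposition}

The second is local convergence in probability \cite[Proposition 2.6]{JK}. It comes from \cite{BBCS,GHHR} for FPA and from \cite{DM} for VPA; see also the appendix. The \emph{$n$-neighbourhood} of $x$ is the rooted graph formed by $x$ and the edges that have an endpoint at graph distance less than $n$ from $x$.

\begin{proposition}[Local weak limit]\label{prop:lwl}
There is a locally finite random rooted tree, the LWL, with the following property. For every $n$ and every finite rooted graph $\mathfrak t$, the fraction of vertices of $\PA_t$ whose $n$-neighbourhood is isomorphic to $\mathfrak t$ converges in probability to the probability that this holds for the root of the LWL.
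\end{proposition}

Consequently the $n$-neighbourhoods of $u$ and $v$ are disjoint with probability tending to one. Together with their weights, they converge in total variation to those of the roots of two independent weighted copies of the LWL. We write $\beta_k$ and $X_k=\beta_k-\Psi(k)$ for the quantities at the root of the LWL, so that $\beta_k$ is the weighted distance to generation $k$.

Let $\zeta$ be the probability that the LWL is infinite. FPA is connected, so there $\zeta=1$ and conditioning on $\{u\sim v\}$ has no effect. For VPA with $\gamma>1/2$ we have $\zeta>0$ by \cite{DM}.

\subsection{Main results}
All results concern FPA and VPA as defined above. Unless stated otherwise, $L$ is an arbitrary random variable with values in $[0,\infty)$.

\begin{theorem}[Weighted distance, all weights]\label{thm:tight}
Conditionally on $u\sim v$, the sequence
\[
\big(\dL(u,v)-2\Psi(K_t)\big)_{t\ge3}
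\]
is tight.
\end{theorem}

\begin{corollary}[Tightness criterion]
Condition on $u\sim v$. Then $\dL(u,v)-2Q(K_t)$ is tight if $H(\infty)<\infty$. Otherwise it tends to infinity in probability, and its ratio to $2H(K_t)$ tends to one in probability.
\end{corollary}

Let us compare this with \eqref{eq:old}. If $\Delta_j\ge j^{-4}$ then $\log^+(1/\Delta_j)\le4\log j\le4\sum_{i\le j}1/i$. Otherwise $\Delta_j\log^+(1/\Delta_j)\le\sqrt{\Delta_j}\le j^{-2}$. Exchanging the order of summation gives
\begin{equation}\label{eq:Hbound}
H(k)\le C+C\sum_{i=1}^k\frac{q_i-a}{i}.
\end{equation}
Thus \eqref{eq:old} implies $H(\infty)<\infty$. We also see that $H(k)=o(Q(k))$ for conservative weights.

\emph{Condition \eqref{eq:old} cannot be dropped.} Take the example of \cite{JK} that violates it, namely $F_L(x)=\exp(-\exp(\exp(x^{-\chi})))$ near zero, with $\chi\ge1$. Then $q_k=(\log(k\log r))^{-1/\chi}$ for large $k$, so $\Delta_k\log(1/\Delta_k)\sim(\chi k)^{-1}(\log k)^{-1/\chi}$. Hence
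\[
\dL(u,v)-2Q(K_t)=\frac{4+o_\prob(1)}{|\log(\tau-2)|}\times
\begin{cases}
\log\log\log\log t,&\chi=1,\\[2pt]
(\chi-1)^{-1}(\log\log\log t)^{1-1/\chi},&\chi>1.
\end{cases}
\]

\emph{Condition \eqref{eq:old} is not necessary either.} It is equivalent to $\sum_k\Delta_k\log k<\infty$. This fails if $\Delta_k=2^{-j}$ for $k=2^{2^j}$ and $\Delta_k=0$ for all other $k$, although then $H(\infty)<\infty$. Any non-increasing non-negative sequence $(q_k)$ occurs: give $q_k$ mass $\e^{-r^k}-\e^{-r^{k+1}}$ for $k\ge1$, and give $q_0$ the remaining mass.

\begin{theorem}[Hopcount]\label{thm:hop}
For every $\eps>0$ there is $M>0$ such that, for all large $t$,
\[
\prob\Big(2K_t-M\le d_H^{(t)}(u,v)\le2K_t+M\big/\Finv(t^{-2})\ \Big|\ u\sim v\Big)\ge1-\eps.
\]
In particular, conditionally on $u\sim v$:
\begin{enumerate}[label=(\roman*)]
\item if $a>0$, then $d_H^{(t)}(u,v)-2K_t$ is tight;
\item if $\Finv(1/t)\log\log t\to\infty$, then $d_H^{(t)}(u,v)/(2K_t)\to1$ in probability.
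\end{enumerate}
\end{theorem}

In \cite[Theorem 2.8]{JK}, (i) is proved when $L-a$ is explosive, and the conclusion of (ii) when $a>0$. Part (ii) also covers weights with $a=0$, such as $F_L(x)=\exp(-\exp(x^{-\chi}))$ near zero with $\chi>1$.

\begin{theorem}[First passage percolation on the LWL]\label{thm:lwl}
Almost surely on the event that the LWL is infinite, $\sup_k|\beta_k-\Psi(k)|<\infty$. If $a=0$, then almost surely on this event the limit
\[
Y:=\lim_{k\to\infty}\big(\beta_k-\Psi(k)\big)
\]
exists.
\end{theorem}

\begin{theorem}[Limit law, conservative case]\label{thm:limit}
Let $a=0$ and $Q(\infty)=\infty$. Conditionally on $u\sim v$,
\[
\dL(u,v)-2\Psi(K_t)\overset{d}{\longrightarrow}Y^{(1)}+Y^{(2)},
\]
where $Y^{(1)},Y^{(2)}$ are independent and have the law of $Y$ given that the LWL is infinite. This law is not a point mass.
\end{theorem}

For explosive weights $\Psi(\infty)$ is finite and $Y+\Psi(\infty)$ is the explosion time of the LWL. So $Y$ is a renormalised explosion time, and Theorem \ref{thm:limit} extends the limit law \cite[Theorem 2.12]{JK} from explosive weights to all weights with $a=0$. It is new also for weights that satisfy \eqref{eq:old}.

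\subsection{Discussion and open problems}
Sums of quantiles such as $Q$ go back to the work of Amini, Devroye, Griffiths and Olver on heavy-tailed branching random walks \cite{ADGO}. For the configuration model, the first-order term is found in \cite{AK}, and tightness for weights equal to one plus an explosive variable in \cite{BHK}.

Several of our tools are borrowed. The upper bound joins old vertices through young ones, as in \cite{DHH}, and exposes the graph at two times $\alpha t$ and $t$, as in \cite{JK}. The lower bound starts from the path bound of \cite{DMM} and tilts it exponentially, as is usual for branching random walks. Lemmas \ref{lem:schedule} and \ref{lem:entropy} adapt the two halves of Shannon's source coding theorem \cite[Chapter 5]{CT}. The main new steps are the Kraft inequality for paths (Proposition \ref{prop:kraft}), its link with coding, and the selection of a hub on an optimal path (Lemma \ref{lem:hub}).

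We do not obtain a limit law when $a>0$. One extra edge then has a non-vanishing cost, and we expect oscillations in $\log\log t$ like those of graph distances in the configuration model \cite{HHZ}. We also leave open the second-order term for non-affine attachment rules, and a version of Theorem \ref{thm:tight} for the distance evolution of \cite{JK2}.

\section{Upper bound on the weighted distance}\label{sec:upper}

All error terms will be expressed through
\[
\eta_k:=q_k\big(1+\log^+(1/q_k)\big).
\]
The map $x\mapsto x(1+\log^+(1/x))$ is increasing. Hence $\eta_k$ is non-increasing, and $\eta_k\to0$ if $a=0$. Since $\Delta_j\le q_j$,
\begin{equation}\label{eq:lip}
0\le\Psi(k+j)-\Psi(k)\le Cj\eta_k\qquad(j,k\ge0).
\end{equation}

\begin{proposition}[Upper bound]\label{prop:upper}
We have $\prob(u\sim v)\to\zeta^2$. For every $\eps>0$ there is $M$ such that
\[
\liminf_{t\to\infty}\prob\big(\dL(u,v)\le2\Psi(K_t)+M\big)\ge\zeta^2-\eps.
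\]
\end{proposition}

This follows from a bound for sets of large strength, which we also need for the limit law. Fix $\alpha\in[1/2,1)$ and put $t':=\lfloor\alpha t\rfloor$. In this section $Z:=Z_{t'}$, and $\mathcal F$ is the $\sigma$-algebra generated by $u$, $v$ and the weighted graph $\PA_{t'}$.

\begin{proposition}[Distance between strong sets]\label{prop:sets}
There is an integer $k_0\ge1$, depending only on the model and $F_L$, with the following property. Given $\alpha$ and $\eps>0$, let $k_1$ be large enough, let $k_2\ge k_1$, and then let $t$ be large enough. Let the sets $A_1,A_2\subseteq[t']$ and the integers $j_1,j_2\in[k_1,k_2]$ be $\mathcal F$-measurable. Then, outside an event of probability at most $\eps$, the inequalities $Z(A_i)\ge\exp(r^{j_i+k_0})$, $i=1,2$, imply
\[
\dL(A_1,A_2)\le2\Psi(K_t)-\Psi(j_1)-\Psi(j_2)+C\eta_{k_1}.
\]
\end{proposition}

\subsubsection*{Outline of the proof}
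We first decide which quantile to demand of each edge (Lemma \ref{lem:schedule}). We then show that there are enough strong vertices (Lemma \ref{lem:layers}), and that the vertices born after $t'$ link them independently (Lemma \ref{lem:connectors}). Finally we climb from each $A_i$ to a vertex of strength much larger than $\sqrt t$.

We use the following identity for both bounds. Let $\sigma_1,\dots,\sigma_n$ be integers in $(k,k+n]$, and let $N_j:=\#\{i\le n:\sigma_i\le j\}$. Writing $q_\sigma=q_{k+n+1}+\sum_{j=\sigma}^{k+n}\Delta_j$ gives
\begin{equation}\label{eq:identity}
\sum_{i=1}^nq_{\sigma_i}=Q(k+n)-Q(k)+\sum_{j=k+1}^{k+n}\Delta_j\big(N_j-(j-k)\big).
\end{equation}

\begin{lemma}[Choice of quantiles]\label{lem:schedule}
For each $k\ge0$ there are integers $\sigma_1,\sigma_2,\ldots>k$ such that
\[
\sum_{i\ge1}r^{\sigma_i-i}\le Cr^k,\qquad\text{and}\qquad\sum_{i=1}^nq_{\sigma_i}\le\Psi(k+n)-\Psi(k)+q_k\quad\text{for all }n.
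\]
\end{lemma}

\begin{proof}
Let $s_j:=\lceil\log_r^+(1/\Delta_j)\rceil$, with $s_j=\infty$ if $\Delta_j=0$. Then $\sum_{j>k}r^{-s_j}\le\sum_{j>k}\Delta_j\le q_k$. Define
\[
\sigma_i:=1+\max\big(\{k\}\cup\{j>k:\ j-k+s_j<i\}\big),
\]
so that $k<\sigma_i\le k+i$. Bounding the maximum by a sum,
\[
\sum_{i\ge1}r^{\sigma_i-i}\le\sum_{i\ge1}r^{k+1-i}+\sum_{j>k}\ \sum_{i>j-k+s_j}r^{j+1-i}=\frac{r^{k+1}}{r-1}\Big(1+\sum_{j>k}r^{-s_j}\Big)\le Cr^k.
\]
If $\sigma_i\le j$ then $i\le j-k+s_j$, so $N_j-(j-k)\le s_j$. The last sum in \eqref{eq:identity} is therefore at most $H(k+n)-H(k)+q_k$.
\end{proof}

Define the \emph{layers} $\mathcal L(z):=\{x\in[t']:Z(x)\ge\e^z\}$.

\begin{lemma}[Strength of a layer]\label{lem:layers}
Let $\kappa:=\theta/2$. If $z,b\ge0$ and $z+b\le\gamma\log t'$, then
\[
\prob\Big(Z(\mathcal L(z))<\tfrac14t'\e^{-z/\rho-2b}\Big)\le C\e^{-\kappa b}.
\]
\end{lemma}

\begin{proof}
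We use a negative-order version of the usual degree martingales \cite[Chapter 8]{Hof}. Let $g(y):=\Gamma(y-\kappa)/\Gamma(y)$ for $y\ge\theta$. Then $y^{-\kappa}\le Cg(y)$ and $g(y+1)=(1-\kappa/y)g(y)$. Hence each trial after time $x$ multiplies the expectation of $g$, evaluated at the strength of $x$, by $1-\kappa\mu$. By \eqref{eq:mu}, $\E[Z(x)^{-\kappa}]\le C(x/t')^{\gamma\kappa}$.

Let $N:=\lfloor t'\e^{-(z+b)/\gamma}\rfloor\ge1$. Markov's inequality gives $\prob(Z(x)<\e^z)\le C\e^{-\kappa b}$ for $x\le N$. By Markov's inequality again, at least half of $[N]$ lies in $\mathcal L(z)$, except with probability $2C\e^{-\kappa b}$. In that case $Z(\mathcal L(z))\ge\frac14t'\e^{z-(z+b)/\gamma}$. Now use $1/\gamma-1=1/\rho$ and $1/\gamma<2$.
\end{proof}

The next lemma finds a subdivided Norros--Reittu graph \cite{NR} inside $\PA_t$.

\begin{lemma}[Connector graph]\label{lem:connectors}
For every $\Lambda>0$ there is $c=c(\alpha,\Lambda)>0$ such that, on the event $\{Z([t'])\le\Lambda t\}$ and on an extended probability space, there is a multigraph $\mathcal G$ on $[t']$ with the following properties given $\mathcal F$.
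\begin{enumerate}[label=(\roman*)]
\item The numbers of edges between the pairs $x\ne x'$ are independent Poisson variables with means $cZ(x)Z(x')/t$. Each edge carries one weight at each end, and these weights are i.i.d.\ copies of $L$.
\item Except with probability $o(1)$, every edge $\{x,x'\}$ of $\mathcal G$ corresponds to a two-edge path from $x$ to $x'$ in $\PA_t$ with the same two weights.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p_x:=\gamma Z(x)/(2mt)$. By \eqref{eq:mu}, in each trial at a time in $(t',t]$ the vertex $x\le t'$ receives an edge with conditional probability at least $2p_x$. In particular $p_x\le1/2$.

For FPA, fix disjoint intervals $I_x\subseteq[0,1]$ of lengths $p_x$. Generate each trial from a fresh uniform variable, in such a way that a value in $I_x$ always produces an edge to $x$. Give $y\in(t',t]$ the label $\{x,x'\}$ if its first two variables fall in $I_x$ and $I_{x'}$ for some $x\neq x'$.

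For VPA, let the edge from $y$ to $x$ be present when a uniform variable $U_{y,x}$ is below its conditional probability. Give $y$ the label $\{x\le t':U_{y,x}\le p_x\}$ if this set has exactly two elements.

In both cases the labels are i.i.d.\ given $\mathcal F$, where ``no label'' is a possible value, and $y$ is adjacent to both vertices of its label. Since $\prod_x(1-p_x)\ge\exp(-2\sum_xp_x)\ge\e^{-\Lambda}$, the label $\{x,x'\}$ has probability at least $\e^{-\Lambda}p_xp_{x'}$. Erase labels independently so that equality holds.

Extend the sequence of labels, with their pairs of weights, to an infinite i.i.d.\ sequence. Let $\mathcal G$ be formed from its first $N$ terms, where $N$ is an independent Poisson variable with mean $(1-\alpha)t/2$. Poisson splitting gives (i). Part (ii) holds because $\prob(N>t-t')\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sets}]
\emph{Thresholds.} For $k\in[k_1,k_2]$ take $(\sigma_i)$ from Lemma \ref{lem:schedule}. By that lemma we can choose $k_0$, independently of $k$, such that
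\[
\sum_{l\ge1}\rho^{1-l}\big(r^{\sigma_{2l-1}}+r^{\sigma_{2l}}+3lr^k\big)\le(r^{k_0}-1)r^k.
\]
Define
\begin{equation}\label{eq:z}
z_0:=r^{k+k_0},\qquad z_l:=\rho\big(z_{l-1}-r^{\sigma_{2l-1}}-r^{\sigma_{2l}}-3lr^k\big).
\end{equation}
Solving the recursion gives $z_l\ge r^{k+2l}$. Let $z^*:=\frac14(1+2\gamma)\log t$, and note that $\frac12<\frac14(1+2\gamma)<\gamma$. Let $l^*$ be the first $l$ with $z_l\ge z^*$. For large $t$ we have $l^*\ge1$ and $r^{k+2l^*-2}<\log t$, so
\begin{equation}\label{eq:lstar}
k+2l^*\le K_t+2.
\end{equation}
We now lower $z_{l^*}$ to $z^*$.

\emph{A good event in $\mathcal F$.} Choose $\Lambda$ with $\prob(Z([t'])>\Lambda t)\le\eps/4$ for all $t$. For $l\le l^*$ we have $lr^k\le(K_t+2)r^{k_2}=o(\log t)$. Hence Lemma \ref{lem:layers} applies with $z=z_l$ and $b=lr^k$ when $t$ is large. It yields
\begin{equation}\label{eq:layers}
Z(\mathcal L(z_l))\ge\tfrac14t'\exp(-z_l/\rho-2lr^k)\qquad\text{for all }k\in[k_1,k_2],\ 1\le l\le l^*,
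\end{equation}
except with probability $C\sum_{k\ge k_1}\sum_{l\ge1}\exp(-\kappa lr^k)$. This is at most $\eps/4$ for large $k_1$. We condition on $\mathcal F$, and assume \eqref{eq:layers}, $Z([t'])\le\Lambda t$, and the two bounds on $Z(A_i)$.

\emph{The climb.} Split $\mathcal G$ into independent multigraphs $\mathcal G_0,\mathcal G_1,\dots$ by assigning each edge to $\mathcal G_l$ with probability $2^{-l-1}$. Fix $i\in\{1,2\}$, and take $k=j_i$ and $V_0:=A_i$. We construct sets $V_l$ with $Z(V_l)\ge\e^{z_l}$, which are singletons for $l\ge1$.

If $V_{l-1}$ meets $\mathcal L(z_l)$, let $V_l$ consist of a common vertex. Otherwise, look for an edge of $\mathcal G_l$ from $V_{l-1}$ to $\mathcal L(z_l)$ whose weights are at most $q_{\sigma_{2l-1}}$ and $q_{\sigma_{2l}}$ respectively, and let $V_l$ consist of its endpoint in the layer. The set $V_{l-1}$ is independent of $\mathcal G_l$, and $F_L(q_j)\ge\exp(-r^j)$. By \eqref{eq:layers} and \eqref{eq:z}, the number of such edges is Poisson with mean at least
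\[
\frac{c\,t'}{2^{l+3}t}\exp\big(z_{l-1}-z_l/\rho-2lr^k-r^{\sigma_{2l-1}}-r^{\sigma_{2l}}\big)\ge c\,2^{-l-5}\exp(lr^{k_1}).
\]
So the construction fails with probability at most $\sum_{l\ge1}\exp(-c\,2^{-l-5}\exp(lr^{k_1}))$, which is at most $\eps/8$ for large $k_1$. If it succeeds, it joins $A_i$ to a vertex $x_i\in\mathcal L(z^*)$. By Lemma \ref{lem:schedule}, \eqref{eq:lstar} and \eqref{eq:lip}, the weight used is at most
\[
\Psi(K_t+2)-\Psi(j_i)+q_{k_1}\le\Psi(K_t)-\Psi(j_i)+C\eta_{k_1}.
\]

\emph{The last link.} If $x_1\neq x_2$, consider the edges of $\mathcal G_0$ between them with both weights at most $q_{k_1}$. Their number is Poisson with mean at least $\frac c2t^{\gamma-1/2}\exp(-2r^{k_1})$, which tends to infinity. Lemma \ref{lem:connectors}(ii) turns the resulting walk into a walk in $\PA_t$. The total failure probability is at most $3\eps/4+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
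Let $\zeta_N$ be the probability that the LWL has at least $N$ vertices, so $\zeta_N\downarrow\zeta$. We use Proposition \ref{prop:sets} with $j_1=j_2=k_1=k_2$, and put $N:=\lceil\theta^{-1}\exp(r^{k_1+k_0})\rceil$.

With probability tending to $\alpha^2\zeta_N^2$, both $u$ and $v$ lie in $[t']$ and their components in $\PA_{t'}$ have at least $N$ vertices. In that case let $A_1$ and $A_2$ be the first $N$ vertices found by breadth-first searches in $\PA_{t'}$ from $u$ and $v$, ignoring the weights. Then $Z(A_i)\ge\theta N\ge\exp(r^{k_1+k_0})$. The weight of each search tree is a sum of $N-1$ independent copies of $L$. Hence, for large $M$,
\[
\liminf_{t\to\infty}\prob\big(\dL(u,v)\le2\Psi(K_t)+M\big)\ge\alpha^2\zeta^2-2\eps.
\]
As $\alpha$ and $\eps$ are arbitrary, this proves the second claim and $\liminf\prob(u\sim v)\ge\zeta^2$. Conversely, for any $N$, the probability that $u$ and $v$ share a component of size less than $N$ is at most $N/t$. So $\limsup\prob(u\sim v)\le\zeta_N^2$ for every $N$.
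\end{proof}

\section{Lower bound on the weighted distance}\label{sec:lower}

\begin{proposition}[Lower bound]\label{prop:lower}
For every $\eps>0$ there is an integer $M$ such that, for all large $t$, the following hold together with probability at least $1-\eps$:
\begin{enumerate}[label=(\alph*)]
\item $d_G^{(t)}(u,v)\ge2(K_t-M)$;
\item $X_n^{(t)}(x)\ge X_k^{(t)}(x)-M\eta_k$ for $x\in\{u,v\}$ and all $0\le k\le n$;
\item $\dL(u,v)-2\Psi(K_t)\ge X_k^{(t)}(u)+X_k^{(t)}(v)-CM\eta_k$ for all $0\le k\le K_t-M$.
\end{enumerate}
\end{proposition}

Part (a) is due to \cite{DMM}; we recover it along the way. Since $X_0^{(t)}=0$, part (c) with $k=0$ and Proposition \ref{prop:upper} together prove Theorem \ref{thm:tight}.

\subsection*{Outline of the proof}
Proposition \ref{prop:kraft} constrains the rarities along every path from a typical vertex, starting from any of its steps. Lemma \ref{lem:entropy} converts this constraint into a lower bound on the weight.

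The \emph{height} of $x\in[t]$ is $h(x):=\log(t/x)$. For a path $\pi$ with vertices $\pi_0,\dots,\pi_n$, write $R_i$ for the rarity of its $i$-th edge, and
\[
h_i:=h(\pi_i),\qquad S_i:=\sum_{j=0}^i(1+h_j).
\]
Let $\mathcal E_B(x)$ be the event that every path starting at $x$, of any length $n$, satisfies
\begin{equation}\label{eq:kraft}
\sum_{j=i+1}^nr^{i-j}R_j\le BS_i\quad\text{and}\quad S_i\le Br^i\qquad\text{for all }0\le i\le n.
\end{equation}

\begin{proposition}[Kraft inequality for paths]\label{prop:kraft}
For every $\eps\in(0,1)$ there is $B\ge1$ such that $\prob(\mathcal E_B(u))\ge1-\eps$ for all $t$.
\end{proposition}

\begin{proof}
\emph{Step 1: a tilted path count.} We can write $p(x,y)=\nu y^{-1}\e^{\phi(h(x),h(y))}$, where
\[
\phi(h,h'):=(2\gamma-1)(h-h')^+-(1-\gamma)(h'-h).
\]
For each integer $l\ge0$, the sum of $1/y$ over the vertices with $\lfloor h(y)\rfloor=l$ is at most $2$. Hence $\sum_{y\le t}y^{-1}(1+h(y))^{-2}\le4$. For a path with $n$ edges put
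\[
\omega(\pi):=\prod_{i=1}^n\frac{\exp\big(R_i/2-\phi(h_{i-1},h_i)\big)}{16\nu(1+h_i)^2}.
\]
By Proposition \ref{prop:path} and $\E\e^{R_e/2}=2$, the sum of $\omega$ over all paths from $u$ with $n$ edges has expectation at most $2^{-n}$. Therefore, with probability at least $1-\eps$, we have $h(u)\le\log(2/\eps)$ and $\omega(\pi)\le4/\eps$ for every path $\pi$ from $u$. The rest of the proof is deterministic on this event.

Fix a path from $u$ with $n$ edges. Put $d_i:=(h_{i-1}-h_i)^+$ and $g_i:=c_1\log(\e+h_i)$, where the constant $c_1$ is so large that $(1-\gamma)g_i\ge\log(16\nu(1+h_i)^2)$ always holds. Define
\[
w_0:=h_0+\frac{\log(4/\eps)}{1-\gamma},\qquad w_i:=w_{i-1}+(\rho-1)d_i+g_i-R_i.
\]
Take logarithms in the inequality $\omega\le4/\eps$ for the first $i$ edges, and divide by $1-\gamma$. Since $(2\gamma-1)/(1-\gamma)=\rho-1$ and $2(1-\gamma)<1$, we obtain
\begin{equation}\label{eq:hw}
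0\le h_i\le w_i\qquad(0\le i\le n).
\end{equation}

\emph{Step 2: growth over one and two steps.} As $d_{i+1}\le h_i\le w_i$,
\[
w_{i+1}+R_{i+1}\le\rho w_i+g_{i+1}.
\]
Together with \eqref{eq:hw} and $g_{i+1}\le h_{i+1}/2+C$, this gives $w_{i+1}\le C(1+w_i)$. Hence $g_{i+1}$ and $g_{i+2}$ are at most $C\log(\e+w_i)$.

Next, $d_{i+1}+d_{i+2}\le w_i+g_{i+1}$. Indeed, if $h_{i+1}\le h_i$, the left side is at most $h_i$. Otherwise $d_{i+1}=0$, and $d_{i+2}\le h_{i+1}\le w_{i+1}\le w_i+g_{i+1}$. We conclude that, for a constant $c_2$ and all indices up to $n$,
\begin{equation}\label{eq:twostep}
\begin{aligned}
w_{i+1}+R_{i+1}&\le\rho w_i+c_2\log(\e+w_i),\\
w_{i+2}+R_{i+1}+R_{i+2}&\le\rho w_i+c_2\log(\e+w_i).
\end{aligned}
\end{equation}

\emph{Step 3: iteration.} Choose $c_3\ge1$, and then $c_4$, so that for all $w\ge0$
\[
\rho w+c_2\log(\e+w)+c_3\le\rho^{3/2}(w+c_3),\qquad c_2\log(\e+w)\le c_4(\rho-\rho^{3/4})\sqrt{w+c_3}.
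\]
Let $V(w):=w+c_4\sqrt{w+c_3}$. Then \eqref{eq:twostep} implies
\[
V(w_{i+1})+R_{i+1}\le\rho V(w_i),\qquad V(w_{i+2})+R_{i+1}+R_{i+2}\le\rho V(w_i).
\]
Iterate the second inequality from index $i$, and use the first for the last step if $n-i$ is odd. Since $\rho^{-\lceil l/2\rceil}\ge r^{-l-1}$ and $V(w_n)\ge h_n$,
\[
\sum_{j=i+1}^nr^{i-j}R_j+r^{i-n}h_n\le rV(w_i)\le C(1+w_i).
\]
By definition $w_i\le w_0+CS_i$, and $w_0\le C\log(4/\eps)$. This gives the first bound in \eqref{eq:kraft}. The case $i=0$, applied to initial segments, gives $h_j\le Cr^j\log(4/\eps)$ for all $j$. Summing over $j$ gives the second.
\end{proof}

\begin{lemma}[Entropy bound]\label{lem:entropy}
There is a constant $C_*$ with the following property. If $k,n\ge0$ are integers and $R_1,\dots,R_n>0$ satisfy $\sum_{i=1}^nr^{-i}R_i\le r^k$, then
\[
\sum_{i=1}^n\Finv(\e^{-R_i})\ge\Psi(k+n)-\Psi(k)-C_*\eta_k.
\]
\end{lemma}

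\begin{proof}
We may assume $q_k>0$, as otherwise the right side is zero. Let $\sigma_i:=\min\{j>k:R_i\le r^j\}$. Then $\sigma_i\le k+i$ and $\Finv(\e^{-R_i})\ge q_{\sigma_i}$. We apply \eqref{eq:identity}, and write $s_j:=N_j-(j-k)\ge0$ for $k<j\le k+n$.

If $N_j<n$, there is an index $i\le N_j+1$ with $R_i>r^j$, and for this index $r^{-s_j}\le r^{j-k-i+1}$. If $N_j=n$, then $r^{-s_j}=r^{j-k-n}$. Hence
\begin{equation}\label{eq:kraft2}
\sum_{j=k+1}^{k+n}r^{-s_j}\le\sum_{i=1}^nr^{1-k-i}\sum_{j:\,r^j<R_i}r^j+\frac r{r-1}\le\frac{r^2+r}{r-1}.
\end{equation}
Let $b:=q_k\wedge1$. For $0<\Delta_j<1$, the inequality $\log y\le y$ with $y=br^{-s_j}/\Delta_j$ gives
\[
\Delta_js_j\log r\ge\Delta_j\log^+(1/\Delta_j)-\Delta_j\log(1/b)-br^{-s_j}.
\]
For the other values of $\Delta_j$ this holds because $s_j\ge0$. Sum over $j$, using \eqref{eq:kraft2} and $\sum_{j>k}\Delta_j\le q_k$. We obtain $\sum_j\Delta_js_j\ge H(k+n)-H(k)-C\eta_k$, as required.
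\end{proof}

Combining the lemma with \eqref{eq:kraft} gives the form that we use.

\begin{corollary}[Weight of the rest of a path]\label{cor:rest}
On $\mathcal E_B(x)$, let $\pi$ be a path from $x$ with $n$ edges. If $0\le i\le n$ and $BS_i\le r^k$ for an integer $k$, then the last $n-i$ edges of $\pi$ weigh at least $\Psi(k+n-i)-\Psi(k)-C_*\eta_k$.
\end{corollary}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Choose $B$ such that $\mathcal E_B(u)\cap\mathcal E_B(v)$ has probability at least $1-\eps/2$, and work on this event.

(a) Let $r^M\ge4B$. By \eqref{eq:kraft}, applied from both ends, a path from $u$ to $v$ with at most $2(K_t-M)$ edges has $\sum_ih_i\le2Br^{K_t-M}\le\frac12\log t$. Now $p(x,y)\le\nu y^{-1}\e^{h(x)}$, and $v$ is uniform. So the expected number of paths from $u$ to $v$ with at most $2K_t$ edges and $\sum_ih_i\le\frac12\log t$ is at most
\[
t^{-1/2}\sum_{n=0}^{2K_t}\big(\nu(1+\log t)\big)^n=o(1).
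\]

(b) We may assume $\beta_n^{(t)}(x)<\infty$. Take a path attaining it, and an integer $b$ with $r^b\ge B^2$. The first $k$ edges weigh at least $\beta_k^{(t)}(x)$. Since $BS_k\le r^{k+b}$, Corollary \ref{cor:rest} and \eqref{eq:lip} show that the other edges weigh at least
\[
\Psi(n+b)-\Psi(k+b)-C_*\eta_k\ge\Psi(n)-\Psi(k)-C(b+1)\eta_k.
\]
This proves (b) for large $M$.

(c) Put $n=K_t-M$. By (a), the first $n$ and the last $n$ edges of any path from $u$ to $v$ are distinct. Hence $\dL(u,v)\ge\beta_n^{(t)}(u)+\beta_n^{(t)}(v)$. Now use (b), and $\Psi(K_t)-\Psi(n)\le CM\eta_k$ from \eqref{eq:lip}.
\end{proof}

\section{Hopcount}\label{sec:hop}

\begin{proof}[Proof of Theorem \ref{thm:hop}]
The lower bound follows from Proposition \ref{prop:lower}(a). For the upper bound, the expected number of edges with $R_e>2\log t$ is $O(1/t)$. So, with probability tending to one, every edge weighs at least $\Finv(t^{-2})$.

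Suppose that this holds, together with the event of Proposition \ref{prop:lower}. Consider a path of minimal weight from $u$ to $v$, with $N$ edges. Split it into its first $K_t-M$ edges, its last $K_t-M$ edges, and the rest. By part (b) with $k=0$ and by \eqref{eq:lip},
\[
\dL(u,v)\ge2\Psi(K_t)-CM\eta_0+(N-2K_t)\Finv(t^{-2}).
\]
Proposition \ref{prop:upper} now bounds $(N-2K_t)\Finv(t^{-2})$ by a constant, with conditional probability as close to one as we wish. Part (i) follows from $\Finv\ge a$. In part (ii), the assumption applied to $t^2$ gives $K_t\Finv(t^{-2})\to\infty$.
\end{proof}

\section{Conservative weights on the LWL and the limit law}\label{sec:limit}

\subsection*{Proof of Theorem \ref{thm:lwl}}
For fixed $N$, the statement of Proposition \ref{prop:lower}(b) for $k\le n\le N$ depends only on the weighted $N$-neighbourhood. It therefore passes to the LWL. Let $N\to\infty$ and then $\eps\to0$. We find that almost surely there is a finite random $M$ with
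\[
X_n\ge X_k-M\eta_k\qquad\text{for all }0\le k\le n.
\]
The case $k=0$ gives $\inf_nX_n>-\infty$. If $a=0$ then $\eta_k\to0$, so $\liminf_nX_n\ge\limsup_kX_k$. Thus $Y=\lim_kX_k$ exists in $(-\infty,\infty]$.

It remains to bound $X_k$ from above. On the event of Proposition \ref{prop:lower}, parts (b) and (c) give, for $N\le K_t-M$,
\[
\max_{0\le k\le N}X_k^{(t)}(u)+\max_{0\le k\le N}X_k^{(t)}(v)\le\dL(u,v)-2\Psi(K_t)+CM\eta_0.
\]
Both maxima are non-negative. By Propositions \ref{prop:upper} and \ref{prop:lwl}, for each $\eps$ there is thus an $M'$ such that $\prob(\max_{k\le N}X_k\le M')^2\ge\zeta^2-2\eps$ for all $N$. Hence $\prob(\sup_kX_k<\infty)\ge\zeta$. The supremum is infinite when the LWL is finite, so it is almost surely finite when the LWL is infinite. \qed

\subsection*{A hub on an optimal path}
For the limit law we have to match Proposition \ref{prop:lower}(c) with an upper bound whose error vanishes. The difficulty is that a path attaining $\beta_n^{(t)}(u)$ need not end in a strong vertex. We show that it passes through one at which we can leave it at almost no cost. The first step is that large heights are only reached through large degrees. For a path $\pi$ with at least one edge, write $\lambda_i:=\log(2D_t(\pi_i))\ge\log2$.

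\begin{lemma}[Degrees control heights]\label{lem:rw}
For every $\eps>0$ there is $B$ such that, for all $t$, with probability at least $1-\eps$ every path from $u$ with at least one edge satisfies
\[
1+h_i+D^{\rightarrow}(\pi_i)\le B\sum_{l=0}^i\lambda_l\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Let $g(x):=\exp\big(\frac{1-\gamma}2(h(x)+D^{\rightarrow}(x))\big)$. In FPA, $D^{\rightarrow}(x)\le m$. In VPA, the sets of incoming edges of different vertices are independent. So $D^{\rightarrow}(x)$ is a sum of independent indicators and is independent of $D_t^{\leftarrow}(x)$. Its mean is at most $\sum_{y<x}p(x,y)\le C$, whence $\E\e^{D^{\rightarrow}(x)}\le C$. In both models, therefore,
\[
\frac1t\sum_{x\le t}\E[D_t(x)g(x)]\le\frac Ct\sum_{x\le t}(t/x)^{(1+\gamma)/2}\le C.
\]
Let $P^i(x,y)$ be the $i$-step transition probabilities of simple random walk on $\PA_t$, set to zero if $x$ is isolated. By reversibility,
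\[
\sum_xP^i(x,y)\le\sum_xD_t(x)P^i(x,y)=D_t(y).
\]
Hence $\sum_{i\ge0}2^{-i}\sum_yP^i(u,y)g(y)$ has expectation at most $C$, and is at most $C/\eps$ with probability at least $1-\eps$. For a path from $u$ we have $2^{-i}P^i(u,\pi_i)\ge\exp(-\sum_{l<i}\lambda_l)$. So $\log g(\pi_i)\le\log(C/\eps)+\sum_{l<i}\lambda_l$, and the claim follows because $\lambda_i\ge\log2$.
\end{proof}

\begin{lemma}[Selecting a hub]\label{lem:hub}
Let $a=0$ and $Q(\infty)=\infty$, and let $k_0$ be as in Proposition \ref{prop:sets}. For all $\eps\in(0,1)$, $M>0$ and $k_1\ge1$ there are $k_2\ge k_1$ and $n_0$ such that, for $n\ge n_0$ and all large $t$, the following holds with probability at least $1-4\eps$. If $X_n^{(t)}(u)\le M$, then there are a vertex $x$ and an integer $j\in[k_1,k_2]$ with
\[
Z_t(x)\ge\exp(r^{j+k_0})\qquad\text{and}\qquad\dL(u,x)\le X_n^{(t)}(u)+\Psi(j)+2\eps.
\]
\end{lemma}

\begin{proof}
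Choose $B\ge1$ such that $\mathcal E_B(u)$ and the event of Lemma \ref{lem:rw} each have probability at least $1-\eps$. Put $B_1:=B(1-r^{-1/2})^{-2}$. On the second event, summing two geometric series shows that for any path from $u$, any index $i$ and any $\lambda>0$,
\begin{equation}\label{eq:record}
\lambda_l\le\lambda r^{(l-i)/2}\ \text{ for all }l\le i\qquad\Longrightarrow\qquad S_i\le B_1\lambda\ \text{ and }\ D^{\rightarrow}(\pi_i)\le B_1\lambda.
\end{equation}
We fix constants in the following order.
\begin{enumerate}[label=(\arabic*)]
\item Take an integer $b$ with $r^b\ge2BB_1r^{k_0+1}$. As $\eta_j\to0$, we may increase $k_1$ so that $\Psi(j+b)-\Psi(j)+C_*\eta_j\le\eps$ for $j\ge k_1$.
\item Take $i_1$ such that every $\lambda\ge r^{i_1/2}\log2$ satisfies $\lambda/2\ge r^{k_1+k_0}$ and $\frac12\e^\lambda-B_1\lambda\ge\e^{\lambda/2}$.
\item By Proposition \ref{prop:lwl}, take $\lambda^*\ge1$ such that, for large $t$, with probability at least $1-\eps$ all vertices within graph distance $i_1$ of $u$ have $2D_t\le\e^{\lambda^*}$. Take an integer $c$ with $r^c\ge rBB_1\lambda^*$.
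\item Take $N>i_1$ with $Q(N+c)-H(N+c)>M+1+2Q(c)+C_*\eta_0$. This is possible because $Q(k)\to\infty$ and $H(k)=o(Q(k))$, by \eqref{eq:Hbound}.
\item Take $k_2\ge k_1$ such that, for large $t$, with probability at least $1-\eps$ all vertices within graph distance $2N$ of $u$ have $2D_t\le\exp(r^{k_2})$.
\item By \eqref{eq:lip}, take $n_0>2N$ with $\Psi(n)-\Psi(n-2N)\le\eps$ for $n\ge n_0$.
\end{enumerate}
Assume that the four events above hold and that $X_n^{(t)}(u)\le M$. Let $\pi$ attain $\beta_n^{(t)}(u)$, and let $i\in\{0,\dots,2N\}$ maximise $r^{-i/2}\lambda_i$.

\emph{We claim that $i>i_1$.} Otherwise $\lambda_l\le\lambda^*r^{l/2}$ for all $l\le2N$. Then \eqref{eq:record} gives $rBS_l\le r^{c+l/2}$ for $l\le2N$. By \eqref{eq:kraft}, $R_l\le rBS_{l-1}\le r^{c+\lceil l/2\rceil}$ for $1\le l\le2N$. So the first $2N$ edges of $\pi$ weigh at least
\[
\sum_{l=1}^{2N}q_{c+\lceil l/2\rceil}=2Q(N+c)-2Q(c).
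\]
Since $BS_{2N}\le r^{N+c}$, Corollary \ref{cor:rest} shows that the other edges weigh at least $\Psi(n-2N)-\Psi(N+c)-C_*\eta_0$. Adding the two bounds, and using (6) and (4),
\[
X_n^{(t)}(u)\ge Q(N+c)-H(N+c)-2Q(c)-C_*\eta_0-\eps>M.
\]
This contradiction proves the claim.

\emph{We take $x:=\pi_i$.} By maximality, $\lambda_i\ge r^{i/2}\lambda_0\ge r^{i_1/2}\log2$, and \eqref{eq:record} applies with $\lambda=\lambda_i$. Define $j$ by $r^{j+k_0}\le\lambda_i/2<r^{j+k_0+1}$. Then $k_1\le j\le k_2$ by (2) and (5). Again by (2),
\[
Z_t(x)\ge D_t(x)-D^{\rightarrow}(x)\ge\tfrac12\e^{\lambda_i}-B_1\lambda_i\ge\exp(r^{j+k_0}).
\]
Moreover $BS_i\le BB_1\lambda_i\le r^{j+b}$. By Corollary \ref{cor:rest}, (1) and (6), the part of $\pi$ after $x$ weighs at least
\[
\Psi(n-2N)-\Psi(j+b)-C_*\eta_j\ge\Psi(n)-\Psi(j)-2\eps.
\]
Subtracting this from $\beta_n^{(t)}(u)$ bounds the weight of the part before $x$, as required.
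\end{proof}

\subsection*{Proof of Theorem \ref{thm:limit}}
Write $\widehat d_t:=\dL(u,v)-2\Psi(K_t)$ and fix $y\in\mathbb R$. Let $(X_k')$ and $Y'$ belong to an independent copy of the weighted LWL. We do not condition yet, so $Y=\infty$ when the tree is finite.

By Propositions \ref{prop:lower}(c) and \ref{prop:lwl}, for every $\eps>0$ there is $M$ such that, for all $k$,
\[
\limsup_{t\to\infty}\prob(\widehat d_t\le y)\le\prob(X_k+X_k'\le y+CM\eta_k)+\eps.
\]
Let $k\to\infty$, using Theorem \ref{thm:lwl}, and then $\eps\to0$. This gives
\begin{equation}\label{eq:limsup}
\limsup_{t\to\infty}\prob(\widehat d_t\le y)\le\prob(Y+Y'\le y).
\end{equation}

For the converse, fix $\alpha$, $\eps$ and $M$. Take $k_1$ so large that Proposition \ref{prop:sets} applies and its error term $C\eta_{k_1}$ is at most $\eps$. Take $k_2$ and $n\ge n_0$ from Lemma \ref{lem:hub}. Given $u,v\le t'$, these vertices are independent and uniform in $[t']$. We apply Lemma \ref{lem:hub} to each of them in $\PA_{t'}$. The two hubs and their indices $j_1,j_2$ can be chosen $\mathcal F$-measurably, so we may join the hubs by Proposition \ref{prop:sets}. The terms $\Psi(j_1)$ and $\Psi(j_2)$ cancel. Thus, outside an event of probability at most $9\eps$,
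\[
\widehat d_t\le X_n^{(t')}(u)+X_n^{(t')}(v)+5\eps
\]
whenever $u,v\le t'$ and $X_n^{(t')}(u)\vee X_n^{(t')}(v)\le M$. By local convergence of $\PA_{t'}$,
\[
\liminf_{t\to\infty}\prob(\widehat d_t\le y)\ge\alpha^2\,\prob\big(X_n+X_n'\le y-5\eps,\ X_n\vee X_n'\le M\big)-9\eps.
\]
Let $n\to\infty$, using Fatou's lemma. Then let $M\to\infty$, $\eps\to0$ and $\alpha\to1$. We obtain
\begin{equation}\label{eq:liminf}
\liminf_{t\to\infty}\prob(\widehat d_t\le y)\ge\prob(Y+Y'<y).
\end{equation}
Recall that $\prob(u\sim v)\to\zeta^2$, and that $Y$ is finite exactly when the LWL is infinite, up to a null set. Dividing \eqref{eq:limsup} and \eqref{eq:liminf} by $\zeta^2$ proves the convergence.

Finally, condition on an infinite LWL and on the weights of all edges not incident to the root. Then $Y=\min_e(L_e+y_e)$, where $e$ runs over the finitely many edges at the root. Here $y_e$ is the lower limit, as $k\to\infty$, of the weighted distance from the other endpoint of $e$ to its descendants in generation $k$, minus $\Psi(k)$. The $y_e$ are fixed by the conditioning, and $\min_ey_e$ is finite. Since $a=0$ and $Q(\infty)=\infty$, the variable $L$ is not constant. So there are $\ell_1<\ell_2$ such that the events $\{\max_eL_e\le\ell_1\}$ and $\{\min_eL_e\ge\ell_2\}$ both have positive probability. The values of $Y$ on these two events differ by at least $\ell_2-\ell_1$. Hence $Y$ is not almost surely constant. \qed

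\appendix
\section{Complements on the two cited propositions}

\subsection*{Proof of Proposition \ref{prop:path}}
Prescribe for each edge of the path the trial in which it is created. There are at most $m^n$ ways to do so, and in FPA the trials must be distinct. At any stage of the construction, let $n_x\le2$ be the number of prescribed edges into $x$ whose trial is still to come. Let $z_x$ be the current strength of $x$, taken to be $\theta$ before $x$ arrives. With $z^{\overline k}:=z(z+1)\cdots(z+k-1)$, put
\[
W:=\mathbf 1\{\text{all prescribed edges of past trials are present}\}\prod_xz_x^{\overline{n_x}}.
\]
Initially $W\le(\theta+1)^n$, and at the end $W$ is the indicator of the path. We have
\[
z\,(z+1)^{\overline{k-1}}=z^{\overline k},\qquad z\big((z+1)^{\overline k}-z^{\overline k}\big)=kz^{\overline k}.
\]
So a trial multiplies $\E W$ by at most the product of the following factors: $\mu$ for each vertex prescribed to receive an edge in it, and $1+n_x\mu\le\e^{n_x\mu}$ for each other existing vertex $x$. For VPA this uses independence within the trial. For FPA it uses that only one vertex gains an edge, and that $1+\sum_xn_x\mu\le\prod_x(1+n_x\mu)$. By \eqref{eq:mu}, an edge from $y$ to $x<y$ contributes in total a factor at most $Cy^{-1}(y/x)^\gamma$. \qed

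\subsection*{Convergence in probability for VPA}
The coupling in \cite{DM} identifies the limit of the expected fraction in Proposition \ref{prop:lwl}. For completeness we check concentration. Let $N_{\mathfrak t}$ count the vertices whose $n$-neighbourhood is isomorphic to $\mathfrak t$. Suppose that adding or deleting one edge changes whether $x$ is counted. In the graph where $x$ is counted, it is then joined to an endpoint of that edge by a path of fewer than $n$ edges, all of whose vertices have degree at most the maximal degree of $\mathfrak t$. So one edge changes $N_{\mathfrak t}$ by at most a constant depending on $n$ and $\mathfrak t$.

The sets of incoming edges of different vertices are independent. Proposition \ref{prop:path}, for paths with one and two edges, gives $\E[D_t^{\leftarrow}(x)^2]\le C(t/x)^{2\gamma}$. The Efron--Stein inequality now yields $\operatorname{Var}N_{\mathfrak t}=O(t^{2\gamma})=o(t^2)$. \qed

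\end{document}
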